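\documentclass[letterpaper,prl,aps,floatfix,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\title{Optimal quantum state transfer from an optomechanical mirror\\ to a Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the highest fidelity with which the state of an optomechanical mirror can be transferred to an atomic condensate through a lossy cavity. For every pure state with an unknown displacement, the best possible transfer adds $n_*=\sqrt{\Gamma\kappa_0}/g$ quanta of Gaussian noise, where $\Gamma$ is the heating rate of the mirror, $g$ its peak linearized coupling, and $\kappa_0$ the inaccessible part of the cavity decay rate. Squeezed light, feedback, ancillas and non-Gaussian operations cannot improve on this value. We give a protocol in closed form that approaches it for any ratio of cavity linewidth to mechanical frequency, without adiabatic elimination or the rotating wave approximation.
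\end{abstract}
\maketitle

Mechanical oscillators coupled to optical cavities can now be measured and controlled at the level of single quanta \cite{Aspelmeyer,Rossi}. The collective motion of an ultracold gas couples to a cavity field in the same way \cite{Brennecke,Murch}, which makes light a natural link between atoms and solid objects \cite{Hammerer}. Such links have produced strong coupling and entanglement between membranes and atomic spins \cite{KargScience,Thomas}. A more demanding goal is to move a complete quantum state from a mirror, where it is exposed to thermal noise, into a well isolated atomic system.

Singh, Jing, Wright and Meystre \cite{Singh} proposed to do this with a Bose-Einstein condensate (BEC) placed inside the optomechanical cavity. They eliminated the field adiabatically and obtained a beam splitter coupling between the mirror and a recoil mode of the gas. The coupling comes with radiation pressure noise, and they reported a fidelity of $0.67$ for a cat state. This noise was later observed in a cavity coupling two atomic oscillators \cite{Spethmann}. Methods of suppressing it in related systems include squeezed input light \cite{Seok}, quantum erasure and feedforward \cite{Leroux,Zhang}, multiple optical passes \cite{Bennett,KargPRA}, and feedback \cite{Navarathna,Foreman}. When the motional sidebands are resolved one can also use dark modes \cite{Wang,Tian,Fedoseev,Hedgepeth}.

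These works analyze particular protocols. Optimal results are known within restricted families. Adiabatic transfer of one excitation between atoms succeeds with probability at most $\exp(-2/\sqrt C)$, with $C$ the cooperativity \cite{Goto,Suenaga}. The best homodyne estimate of a single mirror quadrature was found in Ref.~\cite{Miao}. There are also general limits on the estimation of classical signals with lossy probes \cite{Escher,Tsang,MiaoLoss,Tracking}. To our knowledge, the best fidelity for transferring the quantum state of the mirror has not been determined. This letter finds it exactly, within linearized optomechanics with a white thermal force. We first prove a bound that holds for arbitrary operations on the light and the atoms, and then construct a protocol that approaches it. The optimal noise is smaller by at least a factor $\pi/2$ than that of the best constant beam splitter, and by at least a factor $2$ than that of any excitation-conserving transfer at unit gain.

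We consider the system of Ref.~\cite{Singh}, linearized about the mean intracavity field and with the thermal force on the mirror retained. With $\hbar=1$ its Hamiltonian is
\begin{widetext}
\begin{equation}
H=\frac{\Delta}{2}(X^2+P^2)+\frac{\Omega}{2}(x^2+p^2)+\frac{\Omega}{2}p_2^2+\frac{\omega_2^2(t)}{2\Omega}x_2^2
+X\left[g_m(t)\,x+g_2(t)\,x_2\right]-\sqrt{2\Gamma}\,f(t)\,x+H_{\rm d}.
\label{H}
\end{equation}
\end{widetext}
The pairs $(X,P)$, $(x,p)$ and $(x_2,p_2)$ each have commutator $i$. They describe the cavity field with detuning $\Delta$, the mirror with frequency $\Omega$, and the condensate side mode with frequency $\omega_2$. For $\bar n_c$ intracavity photons and a single-photon coupling $\xi_m$ we have $|g_m|=2\xi_m\sqrt{\bar n_c}$, so a limit on the photon number imposes $|g_m(t)|\le g$. Mean radiation pressure forces are taken to be compensated. The force $f$ is Gaussian, with $\langle f(t)f(t')\rangle=\delta(t-t')$. This is the usual high-$Q$, high-temperature limit, in which the heating rate $\Gamma=k_BT_{\rm bath}/\hbar Q$ is kept and the mechanical damping is dropped.

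The term $H_{\rm d}$ describes cavity decay at the rate $\kappa=\kappa_0+\kappa_1$. Port $1$ is accessible. Port $0$ admits vacuum, and its output is lost. The equations of motion are
\begin{align}
\dot x&=\Omega p, \qquad \dot p=-\Omega x-g_mX+\sqrt{2\Gamma}f,\nonumber\\
\dot x_2&=\Omega p_2, \qquad \dot p_2=-\omega_2^2x_2/\Omega-g_2X,\nonumber\\
\dot X&=\Delta P-\frac{\kappa}{2}X+\sum_{j=0,1}\sqrt{\kappa_j}X_j,\label{eom}\\
\dot P&=-\Delta X-\frac{\kappa}{2}P-g_mx-g_2x_2+\sum_{j=0,1}\sqrt{\kappa_j}P_j.\nonumber
\end{align}
A vacuum input quadrature has the correlation function $\delta(t-t')/2$. The accessible output is $P_{\rm out}=P_1-\sqrt{\kappa_1}P$, and likewise for $X_{\rm out}$.

We call the cavity, the condensate, the field of port $1$ and any ancillas the receiver. A protocol may start the receiver in any state independent of the mirror, and may add any Hamiltonian that acts on the receiver alone. This includes measurements and coherent feedback loops. The coupling $g_m(t)$, and classical forces on the mirror, may depend on earlier measurement results. At a final time $T$ one mode of the receiver is the output, and no postselection is allowed.

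A receiver that knew the input state could simply prepare it. We therefore let the mirror start in $D(\mathbf d)|\psi\rangle$, where $|\psi\rangle$ is any pure state and $D(\mathbf d)$ is an unknown phase space displacement. Let $\mathcal F(\mathbf d)$ be the probability of finding the output in this state, and let $\bar{\mathcal F}$ be the upper limit, as $L\to\infty$, of its average over the disk $|\mathbf d|\le L$. The worst-case fidelity is at most $\bar{\mathcal F}$. For a linear transfer with unit gain, such as a complete beam splitter swap, $\mathcal F(\mathbf d)$ is independent of $\mathbf d$ and $\bar{\mathcal F}$ is the ordinary fidelity of $|\psi\rangle$.

To state the result, set $\mu=2g\sqrt{\Gamma/\kappa_0}$ and define $r,\omega>0$ by
\begin{equation}
s=-r/2+i\omega,\qquad s^2+\Omega^2=-i\Omega\mu,
\label{s}
\end{equation}
so that $r\omega=\Omega\mu$ and $\omega^2=\Omega^2+r^2/4$. We use the canonical mirror quadratures $\mathbf R=(R_1,R_2)$ given by
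\begin{equation}
b=\frac{R_1+iR_2}{\sqrt2}=\beta\Big(p-\frac{s}{\Omega}x\Big),\quad \beta=i\sqrt{\frac{\Omega}{2\omega}},
\label{b}
\end{equation}
and let $D(\mathbf d)$ shift $\mathbf R$ by $\mathbf d$. For $r\ll\Omega$, $b$ is the usual phonon annihilation operator. With $\chi(\mathbf k)=\langle\psi|e^{i\mathbf k\cdot\mathbf R}|\psi\rangle$, adding Gaussian noise of variance $n$ to both quadratures leaves the fidelity
\begin{equation}
\mathcal F_\psi(n)=\int\frac{d^2k}{2\pi}\,|\chi(\mathbf k)|^2e^{-nk^2/2}.
\label{Fn}
\end{equation}
We will prove that for every $|\psi\rangle$, all $\Omega,g,\Gamma,\kappa_0>0$ and all $\kappa_1\ge0$,
\begin{equation}
\sup_{\rm protocols}\bar{\mathcal F}=\mathcal F_\psi(n_*),\qquad n_*=\frac{\sqrt{\Gamma\kappa_0}}{g}=\frac{2\Gamma}{\mu}.
\label{main}
\end{equation}

We begin with the upper bound. Its origin is that a displacement of the mirror can be hidden from the receiver by shifting the two reservoirs, an idea that we take from noisy metrology \cite{Escher,Tsang}. Suppose first that $g_m=g$. For a smooth real function $z(t)$, shift the inputs by
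\begin{equation}
\delta f=\frac{\ddot z+\Omega^2z}{\Omega\sqrt{2\Gamma}},\qquad \delta P_0=\frac{gz}{\sqrt{\kappa_0}}.
\label{shift}
\end{equation}
This adds $-(\ddot z+\Omega^2z)x/\Omega-gzX$ to the Hamiltonian. Passing to the moving frame $x\to x+z$, $p\to p+\dot z/\Omega$ cancels both terms. The remaining terms are phases that depend only on $f$ and on classical measurement records, and they do not affect the output. Every observable of the output mode is thus invariant under the shifts (\ref{shift}) combined with an initial displacement of $(x,p)$ by $(z(0),\dot z(0)/\Omega)$, whatever the Hamiltonian of the receiver.

The same shifts work if $g_m(t)$ varies or is chosen by feedback. In that case we write port $0$ as two vacuum ports with coupling amplitudes $\sqrt{\kappa_0}\,g_m/g$ and $\sqrt{\kappa_0(1-g_m^2/g^2)}$, which leaves the dynamics unchanged. Applying $\delta P_0$ to the first port adds $-g_mzX$, as required. A varying phase of the drive is absorbed in a rotation of the cavity mode, which acts on the receiver and leaves the vacuum loss invariant.

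For a given initial displacement $\mathbf d$ we choose $z$ to be the solution of $\ddot z+r\dot z+|s|^2z=0$ on $t\ge0$. Equations (\ref{s}) and (\ref{b}) then give
\begin{align}
\ddot z+\Omega^2z&=-r(\dot z+rz/2),\nonumber\\
(\dot z+rz/2)^2+\omega^2z^2&=|\dot z-sz|^2=\Omega\omega\, d^2e^{-rt}.\nonumber
\end{align}
We represent $f$ as $\sqrt2$ times a quadrature of an auxiliary vacuum field, which reproduces its statistics exactly. The shifts (\ref{shift}) are linear in $\mathbf d$, so they are produced by a displacement operator $W(\mathbf d)=e^{-i\mathbf d\cdot\mathbf\Pi}$ of the reservoirs. In the vacuum, $\mathbf d\cdot\mathbf\Pi$ is Gaussian with zero mean and variance
\begin{align}
\langle(\mathbf d\cdot\mathbf\Pi)^2\rangle&=\int_0^\infty\! dt\,\Big(\frac{\delta f^2}{4}+\frac{\delta P_0^2}{2}\Big)\nonumber\\
&=\frac{r^2}{8\Gamma\Omega^2}\int_0^\infty\! dt\,|\dot z-sz|^2=\frac{d^2}{4n_*}.
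\label{var}
\end{align}

To turn this symmetry into a bound on the fidelity we average over phase space, as is done in the theory of optimal cloning \cite{Cerf}. Let $A=e^{i\mathbf k\cdot\mathbf R_{\rm out}(T)}$ be the Heisenberg operator of the output mode. We have just shown that it commutes with $D(\mathbf e)W(\mathbf e)$ for all $\mathbf e$. Let $|\Xi\rangle$ be the purified initial state of everything but the mirror. The fidelity averaged over the disk is
\begin{equation}
\int\frac{d^2k}{2\pi}\,\chi^*(\mathbf k)\,\langle\psi,\Xi|A_L|\psi,\Xi\rangle,
\label{FL}
\end{equation}
where
\[
A_L=\int_{|\mathbf d|\le L}\frac{d^2d}{\pi L^2}\,e^{-i\mathbf k\cdot\mathbf d}D^\dagger(\mathbf d)AD(\mathbf d).
\]
Since $\|A_L\|\le1$, every sequence $L\to\infty$ has a subsequence along which $A_L$ converges weakly to some $\bar A$ with $\|\bar A\|\le1$. Translating the disk by $\mathbf e$ changes $A_L$ by $O(|\mathbf e|/L)$ in norm. Hence $D^\dagger(\mathbf e)\bar AD(\mathbf e)=e^{i\mathbf k\cdot\mathbf e}\bar A$, and $e^{-i\mathbf k\cdot\mathbf R}\bar A$ commutes with all mirror displacements. These act irreducibly, so that $\bar A=e^{i\mathbf k\cdot\mathbf R}\otimes B$ with $\|B\|\le1$. Because $\bar A$ still commutes with $D(\mathbf e)W(\mathbf e)$,
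\begin{equation}
W^\dagger(\mathbf e)BW(\mathbf e)=e^{-i\mathbf k\cdot\mathbf e}B .
\end{equation}
Put $\mathbf e=\lambda\mathbf k$ and take the expectation value in $|\Xi\rangle$. Both sides extend to entire functions of $\lambda$, since $\mathbf k\cdot\mathbf\Pi$ is Gaussian in this state. At $\lambda=in_*$, the Cauchy-Schwarz inequality and Eq.~(\ref{var}) give
\begin{align}
e^{n_*k^2}|\langle B\rangle|&=\big|\langle e^{-n_*\mathbf k\cdot\mathbf\Pi}Be^{n_*\mathbf k\cdot\mathbf\Pi}\rangle\big|\nonumber\\
&\le\langle e^{2n_*\mathbf k\cdot\mathbf\Pi}\rangle=e^{n_*k^2/2}.
\end{align}
This holds for every limit point $\bar A$, so for each $\mathbf k$
\[
\limsup_{L\to\infty}|\langle\psi,\Xi|A_L|\psi,\Xi\rangle|\le|\chi(\mathbf k)|\,e^{-n_*k^2/2}.
\]
If $|\psi\rangle$ is a finite superposition of number states, $|\chi|$ is integrable and dominates the integrand of Eq.~(\ref{FL}). Fatou's lemma then yields $\bar{\mathcal F}\le\mathcal F_\psi(n_*)$. For a fixed protocol $\mathcal F(\mathbf d)$ is continuous in $|\psi\rangle$, uniformly in $\mathbf d$, and $\mathcal F_\psi(n_*)$ is continuous as well. The bound therefore holds for all states.

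We now construct a protocol that approaches the bound. We hold $g_m=g$ and $\Delta$ fixed, let vacuum fluctuations enter port $1$, and record $P_{\rm out}$ by homodyne detection. The atomic parameters $g_2(t)$ and $\omega_2(t)$ are found by inverse engineering, in the spirit of Refs.~\cite{Cirac,Gorshkov,Chen}. Consider the operator
\begin{equation}
Z(t)=e^{st}\,(b+uX+vP)+\beta_2p_2-\dot\beta_2x_2/\Omega,
\label{Z}
\end{equation}
with complex constants $u,v$ and a complex function $\beta_2(t)$. We differentiate it using Eqs.~(\ref{eom}) and substitute $P_1=P_{\rm out}+\sqrt{\kappa_1}P$. The terms in $p$ and $p_2$ cancel identically. Those in $x$, $P$, $X$ and $x_2$ vanish if, respectively,
\begin{align}
v&=i\mu\beta/g,\nonumber\\
u&=-[s+(\kappa_1-\kappa_0)/2]\,v/\Delta,\nonumber\\
g_2\beta_2&=-\Lambda v\,e^{st},\label{cond}\\
0&=\ddot\beta_2+\omega_2^2\beta_2+\Omega g_2v\,e^{st},\nonumber
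\end{align}
where
\[
\Lambda=\Delta+\frac{(s-\kappa_0/2)^2-\kappa_1^2/4}{\Delta}-\frac{ig^2}{\mu}.
\]
Note that ${\rm Im}\,\Lambda=-(1+\theta)g^2/\mu$, with $\theta=\mu\omega(r+\kappa_0)/g^2\Delta$.

The third condition is solved, for any positive function $\rho(t)$, by $\beta_2=-i(\Lambda/|\Lambda|)\beta\rho\,e^{i\omega t}$ and the real coupling
\begin{equation}
g_2(t)=\frac{\mu|\Lambda|}{g}\,\frac{e^{-rt/2}}{\rho(t)}.
\label{g2}
\end{equation}
The fourth then reads $\ddot\rho/\rho+2i\omega\dot\rho/\rho-\omega^2+\omega_2^2=\Omega g_2^2/\Lambda$. Its imaginary and real parts give
\begin{align}
\rho^2(t)&=\epsilon+(1+\theta)(1-e^{-rt}),\label{rho}\\
\omega_2^2(t)&=\omega^2-\ddot\rho/\rho+\Omega g_2^2\,{\rm Re}(1/\Lambda),\label{w2}
\end{align}
with a free constant $\epsilon>0$. Equations (\ref{g2})--(\ref{w2}) specify the controls. We take $|\Delta|$ large enough that $1+\theta>0$. Then $\rho$ is concave, and $\omega_2^2>0$ whenever ${\rm Re}\,\Lambda>0$, in particular for large positive $\Delta$.

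The atomic part of $Z$ has commutator $2\,{\rm Im}(\beta_2^*\dot\beta_2)/\Omega=\rho^2$ with its adjoint. It therefore equals $\rho\,b_2$, where $b_2(t)$ is an annihilation operator of the side mode. We prepare the condensate in the vacuum of $b_2(0)$, a squeezed state that reduces to the ground state for $r\ll\epsilon\Omega$ and $\omega_2\simeq\Omega$.

The rest of $Z$ decays. Without the atoms, the eigenvalues $\lambda$ of the mirror and cavity equations obey
\[
(\lambda^2+\Omega^2)[(\lambda+\kappa/2)^2+\Delta^2]=g^2\Omega\Delta .
\]
For large $|\Delta|$ they approach $\pm i\Omega$ and $-\kappa/2\pm i\Delta$, so that ${\rm Re}\,\lambda<r/2$. The functions $g_2$ and $\omega_2^2-\omega^2$ are integrable in time. By Gronwall's inequality the solutions of Eqs.~(\ref{eom}) thus grow at an exponential rate below $r/2$, and the first term of Eq.~(\ref{Z}) tends to zero.

At the end we apply to $b_2$ a quantum-limited amplifier or attenuator of power gain $\rho^2(\infty)=1+\epsilon+\theta$. Its noise operator $\nu_a$ has symmetrized variance $|\epsilon+\theta|/2$ \cite{Caves}. We then subtract the measured number $\sqrt{\kappa_1}\,v\int e^{st}P_{\rm out}\,dt$ by a displacement. Integrating $\dot Z$ shows that the resulting mode of the condensate is exactly $b_{\rm out}=b(0)+\nu_*+\nu'$, where
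\begin{widetext}
\begin{equation}
\nu_*=\int_0^\infty\! dt\,e^{st}\big(\sqrt{2\Gamma}\beta f+\sqrt{\kappa_0}\,vP_0\big),\qquad
\nu'=u\int_0^\infty\! dt\,e^{st}\sum_j\sqrt{\kappa_j}X_j+uX(0)+vP(0)+\sqrt\epsilon\,b_2(0)+\nu_a .
\label{out}
\end{equation}
\end{widetext}
A known Gaussian unitary of the side mode aligns its quadratures with those of Eq.~(\ref{b}). Since $\kappa_0v^2=-4\Gamma\beta^2$, the first noise term has
\[
\langle\nu_*^2\rangle=0,\qquad \langle|\nu_*|^2\rangle=4\Gamma|\beta|^2/r=n_* .
\]
It is precisely the isotropic noise that appears in the bound. The second has no symmetrized correlation with the first. With $|v|^2=n_*r/\kappa_0$ and $\zeta=|u/v|$, its symmetrized variance is
\begin{equation}
\delta n=\frac{\kappa\zeta^2}{2\kappa_0}\,n_*+n_{\rm cav}+\frac{\epsilon+|\epsilon+\theta|}{2}.
\label{dn}
\end{equation}
Here $n_{\rm cav}=(1+\zeta^2)n_*r/2\kappa_0$ if the cavity fluctuations start in the vacuum, which is negligible for $r\ll\kappa_0$. If they start in the squeezed vacuum with $\langle P^2\rangle=\zeta/2$, then $n_{\rm cav}=\zeta n_*r/\kappa_0$.

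The transfer has unit gain and adds Gaussian noise of variance at most $n_*+2\delta n$ to any quadrature. Hence $\mathcal F(\mathbf d)\ge\mathcal F_\psi(n_*+2\delta n)$ for all $\mathbf d$. Both $\zeta$ and $\theta$ are proportional to $1/\Delta$, so with the squeezed initial field $\delta n\to0$ as $\Delta\to\infty$ and $\epsilon\to0$. Stopping at a finite time leaves a gain error that vanishes as $T\to\infty$, and the final Gaussian operation can remove it at a noise cost that vanishes too. This completes the proof of Eq.~(\ref{main}). The controls do not depend on $|\psi\rangle$, so one family of Gaussian protocols is optimal for all states.

It is instructive to compare $n_*$ with the noise of earlier schemes, each treated within its own approximations. For the beam splitter of Ref.~\cite{Singh}, setting $\dot X=\dot P=0$ gives
\[
X=-\frac{\Delta}{E}(gx+g_2x_2)+\frac{1}{E}\sum_j\sqrt{\kappa_j}\Big(\frac{\kappa}{2}X_j+\Delta P_j\Big),
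\]
with $E=\Delta^2+\kappa^2/4$. For matched frequencies and in the rotating wave approximation, the first term swaps the modes in the time $\pi/2J$, where $J=|\Delta gg_2|/2E$. The second is white noise of spectral density $\kappa'/2E$, with $\kappa'=\kappa$. Squeezing the input of port $1$ \cite{Seok} reduces $\kappa'$ towards $\kappa_0$. Erasure \cite{Leroux} reaches $\kappa'=\kappa_0$, because the output quadrature $\Delta P_{\rm out}-\kappa X_{\rm out}/2$ carries no signal and has correlation coefficient $\sqrt{\kappa_1/\kappa}$ with this noise. The state spends half of the time in each oscillator, so the added noise per quadrature is on average
\begin{align}
n_{\rm BS}&=\frac{\pi}{4J}\Big[\Gamma+\frac{\kappa'(g^2+g_2^2)}{4E}\Big]\nonumber\\
&\ge\frac{\pi}{2}\sqrt{1+\frac{g^2}{g_2^2}}\,\sqrt{\frac{\kappa'}{\kappa_0}}\;n_* .
\label{BS}
\end{align}

Resolved-sideband schemes, including dark mode transfer, keep only the excitation-conserving part of the coupling and discard the output light. The final atomic mode, amplified to unit gain, is then a combination of the three annihilation operators at any earlier time $t$, plus later noise. Its mirror and cavity coefficients satisfy $\lambda_m(0)=1$, $\lambda_m(T)=0$ and $|d|\lambda_m|^2/dt|\le g|\lambda_m\lambda_c|$. The thermal force adds $\Gamma\int|\lambda_m|^2dt$. The incoming vacuum adds $(\kappa/2)\int|\lambda_c|^2dt$, and the amplifier that compensates this loss adds at least as much. For any pulse shapes, therefore,
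\begin{equation}
n\ge\int_0^T\! dt\,\big(\Gamma|\lambda_m|^2+\kappa|\lambda_c|^2\big)\ge2\sqrt{\frac{\kappa}{\kappa_0}}\;n_* .
\end{equation}
The optimal protocol does better even when no light is detected. For $|u|\ll|v|$ the state passes through the single cavity quadrature $P$, and the Stokes and anti-Stokes processes contribute equally to the transfer.

For an illustration we evaluate these formulas for the mirror and cavity of Ref.~\cite{Singh}, where $\Omega=2\pi\times16$~kHz, $\kappa=2.6\times10^7~{\rm s}^{-1}$ and $\xi_m\simeq1.1\times10^5~{\rm s}^{-1}$. We choose $g=5.5\times10^5~{\rm s}^{-1}$, or about six photons. Mirror heating was neglected in that work. We include it at the optimistic level $\Gamma=2.6~{\rm s}^{-1}$, corresponding to $Q=10^9$ at 20~mK. For the cat state $|\alpha\rangle+|-\alpha\rangle$, Eq.~(\ref{Fn}) gives
\[
\mathcal F_\psi(n)=\frac{1+e^{-4\alpha^2n/(1+n)}+e^{-4\alpha^2/(1+n)}}{2(1+n)}+O(e^{-2\alpha^2}),
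\]
and we take $\alpha=2$.

With no detection, $\kappa_0=\kappa$, we find $n_*=0.015$ and an optimal fidelity of $0.88$. The beam splitter at its best detuning reaches $0.77$ for $g_2=g$, and stays below $0.83$ for any $g_2$. Our protocol with $\Delta=-3\kappa$, $\epsilon=0.003$ and no optical squeezing has $\delta n=0.0032$, almost all of it isotropic, and gives $0.86$. Its time constant is $1/r=2.9$~ms. It requires $g_2(0)\simeq18g$, about $2.5$~dB of initial squeezing of the side mode, and a variation of $\omega_2$ by about $11\%$. If $90\%$ of the light can be detected, the optimum becomes $n_*=0.0047$, with fidelity $0.96$. In that case the balanced beam splitter with erasure gives $0.91$ with constant atomic parameters. Coming arbitrarily close to the optimum requires increasingly strong and fast atomic controls, since $g_2(0)\propto\epsilon^{-1/2}$. Attainability also assumes a condensate free of decoherence, as in Ref.~\cite{Singh}, whereas the upper bound holds for any receiver.

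In summary, we have found the optimal fidelity for transferring the state of a heated mirror through a lossy cavity, together with an exactly solvable protocol that approaches it with a condensate as the receiver. The number of added quanta depends only on the heating rate, the peak coupling and the inaccessible optical loss, so unresolved sidebands cost nothing in principle. It remains open to find the optimum for transfer into the mirror, for a bounded atomic coupling, and for inputs drawn from a finite code, where error correction may help.

\end{document}
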